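# Saturation of the Heat Flux in Arbitrarily Strong Thermal Gradients: Rigorous Results for the $\phi^4$ Chain

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We place the $\phi^4$ chain between two Langevin baths and raise the hot temperature without bound. For $L\ge3$ sites we prove that the heat flux stays below a constant independent of both the hot temperature and $L$. In the limit, the temperature jump at the cold contact is at most $0.63547\ldots$, with equality for $L=3$. Two sites do not saturate: their flux grows as the power $1/20$ of the hot temperature. No bulk noise, local equilibrium or Fourier's law is assumed.

PACS numbers: 05.70.Ln, 05.60.-k, 44.10.+i, 05.10.Gg

Keywords: strong thermal gradients, heat flux, boundary jumps, breathers, negative differential thermal resistance.

---

A harmonic chain carries a heat flux proportional to the difference of its bath temperatures, however large that difference is [1]. An on-site nonlinearity changes this. For the $\phi^4$ chain, Aoki and Kusnezov [2] measured a conductivity $\kappa\propto T^{-1.35}$. Integrating Fourier's law, they obtained a flux proportional to $(T_c^{-0.35}-T_h^{-0.35})/L$, and they found boundary jumps proportional to the flux. Their expression remains finite as $T_h\to\infty$. It rests, however, on a numerical fit and on local equilibrium, which is doubtful in just this regime. Later simulations saw the flux saturate, and even decrease, as the bias grows [3,4].

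Rigorous steady-state theory mainly covers couplings that grow at least as fast as the pinning [5], or weak anharmonicity [6]. The closest results for the $\phi^4$ chain are due to Hairer and Mattingly [7]. They proved that three sites have a unique steady state, and identified the constant rate at which a large breather loses energy to a damped neighbor. Hairer [8] showed that the same constant sets the threshold for a steady state of two oscillators when one receives noise without friction. We know of no published bound on the flux of the $\phi^4$ chain that is uniform in the hot temperature.

In this letter we prove such a bound and find its optimal limiting value. The hot site acts on its neighbor as a noise of slowly growing intensity. This noise builds a breather, and the breather shields the rest of the chain. The use of homogeneous correctors comes from [7,8].

We take the dimensionless Hamiltonian of [2], with free ends,

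$$H=\sum_{j=1}^L\Big(\frac{p_j^2}2+\frac{q_j^4}4\Big)+\frac12\sum_{j=1}^{L-1}(q_{j+1}-q_j)^2 .$$

In place of the deterministic thermostats of [2] we use Langevin baths:

$$\ddot q_j+\gamma_j\dot q_j+q_j^3=F_j,\qquad F_j=\sum_{|i-j|=1}(q_i-q_j)+\sqrt{2\gamma_jT^0_j}\,\dot W_j . \tag{1}$$

Here $(\gamma_1,T^0_1)=(\gamma_h,T_h^0)$ and $(\gamma_L,T_L^0)=(\gamma_c,T_c^0)$ are positive, and $\gamma_j=0$ at the *bulk* sites $2\le j\le L-1$.

We do not assume that a steady state exists. For a functional $X$ of the trajectory, let $X_s$ be its shift by time $s$. Then $\langle X\rangle$ denotes the limit of $t^{-1}\int_0^t\mathbb E X_s\,ds$, from any initial state, along a fixed ultrafilter as $t\to\infty$. Every subsequential limit is thus covered. One may equally read $\langle X\rangle$ as the expectation in any steady state. The flux into the cold bath is

$$J=\gamma_c\big(\langle p_L^2\rangle-T_c^0\big),$$

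so $J/\gamma_c$ is the temperature jump at the cold contact. Put

$$c_*=4\sum_{k\ge0}(4k+3)^{-2}=0.63547\ldots$$

**Theorem.** *Fix $\gamma_h$, $\gamma_c$ and $T_c^0$.*

*(I) There is $C<\infty$ such that $J\le C$ for all $L\ge3$ and all $T_h^0$.*

*(II) For each $L\ge3$, $\limsup_{T_h^0\to\infty}J\le c_*\gamma_c$. For $L=3$, $J\to c_*\gamma_c$.*

*(III) For $L=2$ and large $T_h^0$, $J$ lies between two positive multiples of $(T_h^0)^{1/20}$.*

We also deduce that for $L=3$ and small $\gamma_c$ the flux is not monotone in $T_h^0$.

Write $T=T_h^0$ and $\gamma=\gamma_h$. Unless indicated, constants in $\lesssim$ depend only on $\gamma_h,\gamma_c,T_c^0$ and the order of a moment. We write $\langle X;\mathcal E\rangle=\langle X1_{\mathcal E}\rangle$ and call $\langle1_{\mathcal E}\rangle$ the probability of $\mathcal E$. The notation $X=O_*(Y)$ means $\langle|X|^r\rangle\lesssim Y^r$ for all $r\ge1$. An event is *negligible* if its probability is $O(T^{-r})$ for all $r$. Whatever we discard on such events has moments bounded by powers of $T$. For quantities whose expectations are bounded in time, $\langle\cdot\rangle$ is shift invariant and time derivatives average to zero.

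$\underline{T_h^0\ \text{arbitrary}}$ **:** Define the amplitude $a=(q^4+2p^2)^{1/4}$, which is conserved by the free flow $\mathcal A=p\partial_q-q^3\partial_p$. A function has degree $k$ if $U(\ell q,\ell^2p)=\ell^kU(q,p)$. The derivatives $\partial_q$ and $\partial_p$ lower the degree by one and two. A function of degree $k$ with zero orbit average equals $\mathcal AU$ for some $U$ of degree $k-1$.

Since $z=q^2+i\sqrt2p$ obeys $\mathcal Az=-i\sqrt2\,qz$, the function

$$\Phi=-\arg z/\sqrt2$$

satisfies $\mathcal A\Phi=q$. It is bounded, of degree zero, and odd under $(q,p)\to(-q,-p)$. Along an orbit, $\alpha=\arg z$ has density proportional to $(\cos\alpha)^{-1/2}$ on $(-\pi/2,\pi/2)$. The Fourier transform of this density is proportional to $1/[\Gamma(\frac34+\frac s2)\Gamma(\frac34-\frac s2)]$. Its second logarithmic derivative at $s=0$ shows that $\Phi^2$ has orbit average $c_*$. This is the constant computed numerically in [7].

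On the time window $[0,1]$ we measure a force by the subadditive size

$$\|F\|=\inf\{B\ge1:\ F=\dot G+f,\ |G|\le B,\ |f|\le B^2\}.$$

**Lemma 1.** *Let $\ddot q+\mu\dot q+q^3=F$ on $[0,1]$, with $\mu\in\{0,\gamma_h,\gamma_c\}$, and let $B=\|F\|$. For all initial data:*

*(a) $\|q\|\lesssim B^{1/3}$.*

*(b) If $\mu>0$, then $a(t)\le e^{-\mu t/16}a(0)+CB$.*

*(c) If $\mu=0$, then $|a(t)-a(0)|\lesssim B$. If in addition $\delta=B/a(0)$ is small, then $\|q\|\lesssim1$, $\int_0^1\dot q^2\ge a(0)^4/4$, and $\Phi_t=\Phi(q(t),\dot q(t))$ satisfies*

$$\Big|\int_0^tq-\Phi_t+\Phi_0\Big|+\Big|\int_0^t\Phi_s\,ds\Big|+\Big|\int_0^t(\Phi_s^2-c_*)\,ds\Big|\lesssim\delta. \tag{2}$$

*Proof.* Write $F=\dot G+f$ with $|G|\le2B$ and $|f|\le4B^2$. Put $P=\dot q-G$ and $\tilde a=a(q,P)$, so that $|a-\tilde a|\lesssim\sqrt B$. For smooth $U$,

$$\frac d{dt}U(q,P)=\mathcal AU+G\,\partial_qU+(f-\mu G-\mu P)\,\partial_pU. \tag{3}$$

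(a) Let $\chi$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Take $U=\chi(a/\Lambda)\Phi$ with $\Lambda=B^{2/3}$. Both $U$ and $P\partial_pU$ are bounded, and $\mathcal AU=\chi q$. So $q$ differs from $dU/dt$ by $O(\Lambda+B/\Lambda+B^2/\Lambda^2)=O(B^{2/3})$.

(b) Take $V=\tilde a^4/4+\mu qP/2+C$, with $C$ such that $V\ge1$. Then $|(4V)^{1/4}-\tilde a|\lesssim1$. By (3) and Young's inequality,

$$\dot V=-\tfrac\mu2(P^2+q^4)+O(B\tilde a^3+B^2\tilde a^2+B^2)\le-\tfrac\mu4V+CB^4 .$$

(c) The choice $U=a$ gives $|d\tilde a/dt|\lesssim B$ whenever $\tilde a\ge B$. For small $\delta$, therefore, $\tilde a=a(0)(1+O(\delta))$. The functions $q$, $\Phi$, $\Phi^2-c_*$ and $3p^2-a^4$ equal $\mathcal AU$ with $U$ of degree $0,-1,-1$ and $3$. For degree $k$, the last two terms of (3) are $O(\delta\tilde a^k)$. Integration gives the claims, since $1/\tilde a\lesssim\delta$ and $\Phi_t-\Phi(q,P)=O(\delta)$. ∎

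We apply this to (1). Let $B_j=\|q_j\|$, $B_0=1+\sqrt T\sup|W_1|$ and $n=1+\sup|W_L|$, with the noises measured from the start of the window. For $U_j=\max_{i\ge j}B_i$, part (a) gives $U_j^3\lesssim B_{j-1}+U_j+n$, hence $U_j\lesssim(B_{j-1}+n)^{1/3}$. Iteration yields

$$B_k\lesssim B_m^{\,3^{m-k}}+n^{1/3}\quad(0\le m\le k\le L),\qquad \|F_L\|\lesssim B_{L-1}+n. \tag{4}$$

Each site thus takes the cube root of the disturbance it receives, whatever the state of the chain. Part (b), applied on successive windows, shows that the moments of $a_L$ are bounded in time and that

$$\langle a_L^r\rangle\lesssim\langle\|F_L\|^r\rangle\lesssim1+T^{\,r3^{1-L}/2}. \tag{5}$$

This proves (I) when $T$ is bounded or $L\ge T^{1/100}$. From now on $T$ is large and $L\le T^{1/100}$.

By (4), $B_1=O_*(T^{1/6})$ and $B_2=O_*(T^{1/18})$. To bound $a_1$, repeat the proof of (b) with the adapted choice $G=\int_0^tq_2=O_*(T^{1/9})$. Keep $-q_1$ as a lower-order force and treat the noise by Itô's formula. Then

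$$dV\le[-\gamma V/4+C(T+G^4)]\,dt+dM,\qquad d[M]\lesssim TV\,dt,$$

with $M$ a martingale. Itô's formula for $V^r$ on successive windows, followed by the Burkholder–Davis–Gundy (BDG) inequality, gives

$$\sup_{[0,1]}a_1=O_*(T^{1/4}). \tag{6}$$

$\underline{T_h^0\gg1}$ **:** We now find the force that the hot site actually exerts. Set

$$\Omega=T^{1/5},\qquad\omega=\max(a,\Omega),\qquad S=T^{1/20}.$$

Let $b(p)$ be smooth, odd and $\gamma$-Lipschitz, equal to $-\gamma p$ for $|p|\le T^{3/5}$, with $|b|\le2\gamma T^{3/5}$ and $pb\le0$. The *reference oscillator* has generator $\mathcal L_0=\mathcal A+b\,\partial_p+\gamma T\partial_p^2$ and transition kernel $\Pi_t$. Let $\mathcal R=(T^{-1}-\mathcal L_0)^{-1}$ and $x=(q,p)$.

**Lemma 2.** *If $g$ is smooth, bounded and odd in $x$, then $u=\mathcal Rg$ is smooth and odd, and*

$$|u|\lesssim\|g\|_\infty/\Omega,\qquad|\partial_pu|\lesssim(\omega/T)^{1/2}\|g\|_\infty/\Omega .$$

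*Proof.* We combine two standard devices, coupling by change of measure and coupling with a time shift [9]. Smoothness follows from Hörmander's theorem, and oddness from symmetry. Also $\|u\|_\infty\le T\|g\|_\infty$ and

$$u=\Pi_tu+\int_0^t\Pi_{t'}(g-u/T)\,dt'. \tag{7}$$

Fix $x$, let $\omega=\omega(x)$, and rescale by $y=q/\omega$, $v=p/\omega^2$, $s=\omega t$. The equations become

$$dy=v\,ds,\qquad dv=(-y^3+\beta(v))\,ds+\nu\,dW,\qquad \nu=\sqrt{2\gamma T}\,\omega^{-5/2}\lesssim1 .$$

Here $|\beta|\lesssim\nu$, and $\beta$ has a bounded Lipschitz constant.

Consider two starting points in a bounded set, differing by $(\Delta y,\Delta v)$, and let $s\le1$. Add to the path from the first point the cubic $h$ with $(h,\dot h)(0)=(\Delta y,\Delta v)$ and $(h,\dot h)(s)=0$. The new path starts at the second point and has the same endpoint. It needs an extra drift of size $O(|\ddot h|+|\dot h|+(1+y^2)|h|)$, and $y$ has bounded moments. By Girsanov's theorem, the relative entropy of the two laws at time $s$ is at most

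$$C\nu^{-2}\big(\Delta y^2/s^3+\Delta v^2/s\big). \tag{8}$$

Let $\zeta$ be the rescaled point $x$. If $a(x)\ge\Omega$, let $\tau$ be the half period of the free orbit of amplitude one. By Gronwall's inequality, the process from $\zeta$ is within $C\nu$ of $-\zeta$ at time $\tau$, with probability at least $1/2$. If $a(x)<\Omega$, then $\nu=\sqrt{2\gamma}$ and the same holds with $\tau=0$.

Bounded relative entropy keeps the total variation distance away from one. By (8), the law at time $\tau+1$ from $\zeta$ and the law at time $1$ from $-\zeta$ are therefore at distance at most $1-c$. Both times are $O(1/\Omega)$ in the original units, so (7) gives

$$2|u(x)|=|u(x)-u(-x)|\le2(1-c)\|u\|_\infty+C\|g\|_\infty/\Omega .$$

This proves the first bound. For the second, (8) and Pinsker's inequality give $|\partial_p\Pi_tU|\lesssim\|U\|_\infty(Tt)^{-1/2}$ for $t\le1/\omega$. Insert this into (7) with $t=1/\omega$. ∎

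Let $\varphi=\chi(a/\Omega)\Phi$ and $g=q-\mathcal L_0\varphi$. Counting degrees gives $|g|\lesssim1+T/\omega^4\lesssim\Omega$. Define

$$u=\mathcal Rg,\qquad\psi_1=u-\varphi,\qquad\psi_2=-\mathcal R\psi_1,\qquad\sigma_k=\sqrt{2\gamma T}\,\partial_p\psi_k .$$

By Lemma 2, $|u|\lesssim1$ and

$$\mathcal L_0\psi_1=-q+u/T,\qquad\mathcal L_0\psi_2=\psi_1+\psi_2/T,\qquad|\psi_k|\lesssim\Omega^{1-k},\qquad\sigma_k^2\lesssim\omega\,\Omega^{2-2k}. \tag{9}$$

So $\int q\,dt$ is, up to bounded terms, a martingale of intensity $\sigma_1^2$.

**Lemma 3.** *For the reference oscillator, $\sup_x\mathbb E_x(\int_0^1\sigma_1^2)^r\lesssim S^r$ for all $r$. For each $K$ there is $c_K>0$ such that, for large $T$, $\mathbb E_x\int_0^1\sigma_1^2\ge c_KS$ whenever $a(x)\le KT^{1/4}$.*

*Proof.* Put $Z=(a^4+\Lambda^4)^{1/4}$, $V=Z+\gamma Tqp\,Z^{-7}$ and $w_\Lambda=T\Lambda^4Z^{-7}$. Since $\partial_p^2Z=Z^{-7}(\Lambda^4-\mathcal A(qp))$,

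$$\mathcal L_0V=\gamma w_\Lambda+bpZ^{-3}+O(T^2Z^{-8}+TZ^{-4}).$$

Take $\Lambda\ge\Lambda_0$, a large fixed multiple of $\Omega$. Then $|V-Z|\lesssim\Omega$ and

$$\tfrac\gamma2w_\Lambda-CZ\le\mathcal L_0V\le2\gamma w_\Lambda+C\Omega. \tag{10}$$

We also have $4\gamma T-2\gamma a^4\le\mathcal L_0a^4\le4\gamma T$.

*Upper bound.* If $a(x)$ and $\Lambda$ are at most $T^{1/4}$, then $\mathbb E_xZ\lesssim T^{1/4}$ on $[0,1]$. So (10) gives $\mathbb E_x\int_0^1w_\Lambda\lesssim T^{1/4}$, and hence

$$\mathbb E_x\int_0^11_{a\le\Lambda}\,dt\lesssim\Lambda^3T^{-3/4}. \tag{11}$$

This extends to all $x$ by the strong Markov property, and it is trivial for larger $\Lambda$. Summing over dyadic $\Lambda$ gives $\mathbb E_x\int_0^1T/\omega^4\lesssim T^{1/4}/\Omega=S$. Now

$$T(\partial_p\varphi)^2\lesssim T/\omega^4,\qquad 2\gamma T(\partial_pu)^2=\mathcal L_0u^2+2u(g-u/T).$$

Therefore $\sup_x\mathbb E_x\int_0^1\sigma_1^2\lesssim S$. The higher moments follow from Khas'minskii's lemma, that is, by iterating the Markov property.

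*Lower bound.* There are three steps.

First suppose $a(x)\le\epsilon T^{1/4}$. At time $1/4$ we have $\mathbb Ea^4\gtrsim T$ and $\mathbb Ea^8\lesssim T^2$, so $\mathbb Ea\gtrsim T^{1/4}$. For small fixed $\epsilon$, (10) then gives $\mathbb E\int_0^{1/4}w_{\Lambda_0}\gtrsim T^{1/4}$. By (11), the region $a>M\Lambda_0$ contributes only $O(M^{-4}T^{1/4})$. For large fixed $M$ we conclude that

$$\mathbb E_x\int_0^{1/4}1_{a\le M\Lambda_0}\,dt\gtrsim S/\Omega. \tag{12}$$

Second, from $a(x)\le KT^{1/4}$ the oscillator reaches $a\le\epsilon T^{1/4}$ by time $1/4$ with probability bounded below in terms of $K$. To see this, add a friction $-kp$. Energy balance gives $\mathbb E\int_0^{1/4}p^2\le C_KT/k$. Itô's formula for $qp$ gives the same bound for $q^4$, up to $O(T^{3/4})$. For large fixed $k$, the target is thus reached with probability at least $1/2$. The added friction costs relative entropy at most $C_Kk$. The claim follows from the entropy inequality

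$$\mathbb P(\mathcal E)\ge\exp\big[-(\mathrm{Ent}(\mathbb Q|\mathbb P)+\log2)/\mathbb Q(\mathcal E)\big].$$

Third, suppose $a(x)\le M\Lambda_0$, and rescale with $\omega=\Omega$. By (9), $\int_0^{1/\Omega}\sigma_1dW$ differs from $\int_0^1y\,ds$ by at most a constant $C_1$. Shifting $y$ by $Ds^2$, with $D$ large and fixed, has bounded entropy cost and makes $\int_0^1y\,ds>C_1+1$ with probability at least $1/2$. Hence $\mathbb E_x\int_0^{1/\Omega}\sigma_1^2\gtrsim1$.

Combining the three steps by the Markov property proves the lower bound. ∎

Site 1 of the chain is the reference oscillator with the extra force $e=q_2-q_1-\gamma p_1-b(p_1)$. From now on $\psi_k,\sigma_k,u,\omega$ are evaluated at site 1, and $\eta=T^{-1}+|e|(\omega/T)^{1/2}$.

On the event $\mathcal E_0=\{a_2(0)\le T^{1/5}\}$, Lemma 1, (4) and (6) give $\sup|e|=O_*(T^{1/4})$ and $\sup\eta=O_*(T^{-1/8})$. Clipping $e$ at $\pm T^{3/10}$ therefore changes nothing on $\mathcal E_0$ outside a negligible event. The Girsanov density that removes the clipped force tends to $1$ in every $L^r$, as does its inverse. So Lemma 3 transfers to the chain: for every event $\mathcal E\subset\mathcal E_0$ determined at time $0$,

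$$1_{\mathcal E}\int_0^1\sigma_1^2=O_*(S),\qquad\Big\langle\int_0^1\sigma_1^2;\mathcal E\Big\rangle\ge\frac{c_K}2S\,\big\langle1_{\mathcal E};\,a_1(0)\le KT^{1/4}\big\rangle-o(1). \tag{13}$$

Itô's formula for $\psi_1$ gives $B_1\lesssim1+\sup_t|\int_0^t\sigma_1dW_1|+\int_0^1\eta$. By BDG,

$$1_{\mathcal E_0}B_1=O_*(T^{1/40}),\qquad\langle B_1^2;\mathcal E\rangle\lesssim1+\Big\langle\int_0^1\sigma_1^2;\mathcal E\Big\rangle. \tag{14}$$

$\underline{T_h^0\gg T_c^0}$ **:** We begin with $L=2$. By (5), the complement of $\mathcal E_0$ is negligible. Then (6) and (13) give $\langle\sigma_1^2\rangle\asymp S$. Put $P=p_2+\psi_1$. Averaging Itô's formula for $P^2/2+q_2^4/4+q_2^2/2$ gives

$$J=\tfrac12\langle\sigma_1^2\rangle+O\big(1+\langle a_2^3\rangle+\langle a_2^2\eta\rangle\big).$$

Averaging it for $q_2P$ gives $\langle a_2^4\rangle\lesssim1+\langle p_2^2\rangle$. The error is thus $O((1+|J|)^{3/4})$, which proves (III).

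Now let $L\ge3$. Let $\hat a$ be the largest bulk amplitude at time $0$, and let $\mathcal C=\{\hat a\le T^{1/30}\}$ be the event that there is no breather. If $\hat a\le T^{1/5}$ we bound $B_1$ by (14), and otherwise we use $B_1=O_*(T^{1/6})$. Together with (4), this shows that outside a negligible event

$$\max_{2\le j\le L-1}\|F_j\|\le T^{-1/200}\max(\hat a,T^{1/30}). \tag{15}$$

Off $\mathcal C$, Lemma 1(c) then gives $B_m\lesssim1$ at the site $m$ of largest amplitude. We may apply (4) starting from $m$ off $\mathcal C$, and from site 1 on $\mathcal C$. Outside a negligible event,

$$\|F_L\|\lesssim n+1_{\mathcal C}\,B_1^{1/3}. \tag{16}$$

By (5) and (14), it follows that $\sup_{[0,1]}a_L=O_*(T^{1/120})$ and

$$\langle a_L^6\rangle\lesssim1+\Big\langle\int_0^1\sigma_1^2;\mathcal C\Big\rangle. \tag{17}$$

The last term is the power that the hot site injects while there is no breather. We bound it by the dissipation at the cold end.

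Let $H'$ be $H$ with $q_1=p_1=0$. Let $\tilde H$ be $H'$ with $(q_2,p_2)$ replaced by $(Q,P)=(q_2+\psi_2,\,p_2+\psi_1)$. By (9),

$$dQ=\big(P+O(\eta/\Omega)\big)dt+\sigma_2\,dW_1,\qquad dP=\big(-\partial_{q_2}H'+O(\eta)\big)dt+\sigma_1\,dW_1 .$$

Set $E=T^{3/20}$ and $\rho=(E+\tilde H)^{1/2}$, and consider the region $\rho\le2T^{1/8}$. There $|P|+|p_3|\lesssim\rho$ and $|\partial_Q\tilde H|\lesssim\rho^{3/2}$. Replacing $q_2$ by $Q$ changes the forces on sites 2 and 3 by $O(\rho/\Omega)$. The Hamiltonian terms cancel, so the first-order drift of $\rho$ is

$$-\gamma_c\,p_L^2/(2\rho)+O(\rho/\Omega+\eta).$$

For the second-order terms, write $\rho^2=E+|\mathbf v|^2$, where $\mathbf v$ lists the square roots of the terms of $\tilde H$. Among the noisy variables $Q,P,p_L$, its only nonlinear component is $Q^2/2$, which is convex and nonnegative. For a direction $d$ in these variables, the Cauchy–Schwarz inequality gives

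$$D^2\rho(d,d)\ge E\,|D\mathbf v\,d|^2/\rho^3 .$$

The hot noise thus contributes at least $E\sigma_1^2/(4\rho^3)$ to the drift, and the cold noise contributes a nonnegative amount. The quadratic variation of $\rho$ has rate $O(1+\sigma_1^2+\rho\sigma_2^2)$.

Choose a smooth $f$ with $0\le f'\le1$ and $|f''|\lesssim T^{-1/8}$, such that $f'=1$ below $T^{1/8}$ and $f'=0$ above $2T^{1/8}$. By (6) and (9), on the region $\rho\le2T^{1/8}$ the averages of $\eta$ and $\rho\sigma_2^2$ are $O(T^{-1/8})$ and $O(1)$. If $\rho\le2T^{1/8}$ at some time in a window, then $\mathcal E_0$ holds outside a negligible event, by Lemma 1(c) and (4). So (13) gives $\langle\sigma_1^2;\rho\le2T^{1/8}\rangle\lesssim S$.

Since $f(\rho)$ is bounded, its drift averages to zero. Therefore

$$E^{-1/2}\langle\sigma_1^2;\tilde H\le E\rangle\lesssim E^{-1/2}\langle p_L^2\rangle+T^{1/8}/\Omega+T^{-1/8}S .$$

Each of the last two terms equals $T^{-3/40}=E^{-1/2}$.

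On $\mathcal C$, outside a negligible event, (15) and the bound on $a_L$ keep $a_2,\dots,a_L$ below $CT^{1/30}$ throughout the window. Then $\tilde H\le CLT^{2/15}\le E$. We obtain

$$\Big\langle\int_0^1\sigma_1^2;\mathcal C\Big\rangle\lesssim1+\langle p_L^2\rangle. \tag{18}$$

With (17) this gives $\langle a_L^6\rangle\lesssim1+\langle a_L^6\rangle^{2/3}$. The left side is finite by (5), so

$$\langle a_L^6\rangle\lesssim1. \tag{19}$$

This proves (I). Moreover, (13) and (18) show that $\mathcal C\cap\{a_1(0)\le KT^{1/4}\}$ has probability $O(1/(c_KS))$. By (6), the probability of $\mathcal C$ therefore tends to zero: a breather is almost always present.

$\underline{T_h^0\to\infty}$ **:** We turn to the limiting boundary jump. Fix $L\ge3$ and $\varepsilon>0$. By (19), there is $K_0\ge1$ such that $a_L\le K_0$ except with probability $\varepsilon$. Below we choose scales $K_0<K_1<\dots<K_I$, independent of $T$, with $I=\lceil L/\varepsilon\rceil$. There are fewer than $L$ bulk sites. So for each $T$ there is $i<I$ such that, except with probability $\varepsilon$, no bulk amplitude lies in $(K_i,K_{i+1}]$.

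Let $\mathcal G$ be the event that both conditions hold at time $0$ and $\mathcal C$ fails. For large $T$ it has probability at least $1-3\varepsilon$. On $\mathcal G$, let $m$ be the last bulk site with $a_m(0)>K_{i+1}$. All sites to its right start with amplitude at most $K_i$. We follow the chain for $N=\lceil LK_i^4/\varepsilon\rceil$ windows.

Given $\delta>0$, we can take $K_{i+1}$ so large that, for large $T$, the inequality $\|F_m\|\le\delta a_m$ holds on all these windows, except with probability $\varepsilon$. Indeed, let $m'\le m$ be the bulk site of largest initial amplitude. By (15) and Lemma 1(c), $\|F_{m'}\|\le4T^{-1/200}a_{m'}$ on all $N$ windows, outside a negligible event. This settles the case $m=m'$. If $m>m'$, then (4) gives $\|F_m\|\lesssim n$ on each window, so $a_m$ stays above $K_{i+1}/2$ with the required probability.

Put $\Theta(t)=\Phi(q_m(0),p_m(0))+\int_0^tq_m$. By (2), $\Theta$ is bounded on $[0,N]$ for small $\delta$, and

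$$\int_0^t\Theta=O(N^2\delta),\qquad\int_0^t\Theta^2=c_*t+O(N^2\delta).$$

Replace $p_{m+1}$ by $p_{m+1}-\Theta$. The sites to the right of $m$ then obey the equations of the sub-chain with $q_m$ set to zero, up to additive multiples of $\Theta$. Let bars denote the solution of that sub-chain, with the same noise and the same initial values of the new variables.

Solutions depend continuously on the time integral of an additive forcing, uniformly for initial data and Brownian paths in compact sets. Define $Y=N^{-1}\int_0^Np_L^2$ and $\bar Y=N^{-1}\int_0^N\bar p_L^2$. If $m=L-1$, then $p_L$ is close to $\bar p_L+\Theta$, and the integral of the cross term $\bar p_L\Theta$ vanishes as $\delta\to0$. Otherwise $p_L$ is close to $\bar p_L$. We can therefore choose $\delta$, depending on $K_i,N,\varepsilon$, so that

$$|Y-\bar Y-c_*1_{m=L-1}|\le\varepsilon \tag{20}$$

on $\mathcal G$, except with probability $2\varepsilon$. This choice fixes $K_{i+1}$.

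The sub-chain touches only the cold bath. Its energy $\bar H\ge0$ satisfies, conditionally on the initial state,

$$\mathbb E\bar Y=T_c^0+\frac{\bar H(0)-\mathbb E\bar H(N)}{\gamma_cN}\le T_c^0+C\varepsilon. \tag{21}$$

By (19), $\langle Y^{3/2}\rangle\lesssim1$, so the exceptional events contribute $O(\varepsilon^{1/3})$ to $\langle Y\rangle=\langle p_L^2\rangle$. Hence

$$\limsup_{T\to\infty}\langle p_L^2\rangle\le T_c^0+c_*+C\varepsilon^{1/3}.$$

This is the upper bound in (II).

For $L=3$ the breather must sit at $m=2=L-1$, and no intermediate scales are needed. For fixed $K_0$ and $N$, the difference $Y-\bar Y-c_*$ tends to zero in probability on $\{a_3(0)\le K_0\}$. The sub-chain is a single damped oscillator. By Lemma 1(a,b), its moments are bounded in time by constants $C(K_0)$. The equality in (21) then gives

$$\liminf_{T\to\infty}\langle p_3^2\rangle\ge(1-\varepsilon)\big(T_c^0+c_*-C(K_0)/N\big).$$

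Letting $N\to\infty$ and then $\varepsilon\to0$ completes the proof of (II). ∎

The limiting jump $c_*$ does not depend on $\gamma_c$. At a finite hot temperature, on the other hand, a weakly cooled chain should approach that temperature. The two statements together force a maximum of the flux.

**Corollary.** *Let $L=3$, and fix $\gamma_h$, $T_c^0$ and $T>T_c^0+c_*$. For all small $\gamma_c$, the steady-state flux at $T_h^0=T$ exceeds its limit as $T_h^0\to\infty$.*

*Proof.* The steady state exists and is unique [7]. By (II), it suffices to prove $\liminf_{\gamma_c\to0}\langle p_3^2\rangle\ge T$. Take a sequence $\gamma_c\to0$ along which $\langle p_3^2\rangle$ is bounded.

The bounds (4) and (6) are uniform for $\gamma_c\le1$, so site 1 is tight. The friction at site 3 can be counted as a force of size at most $1+\gamma_c\sup a_3$. Lemma 1(c) then gives $\int_0^1p_3^2\ge a_3(0)^4/4$ whenever $a_3(0)\gg\|F_3\|$. So site 3 is tight too. Since $H$ is stationary, energy balance and the ergodic theorem give $\gamma_h(T-\langle p_1^2\rangle)=J\to0$.

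Pass to a weak limit, in which $a_2=\infty$ has some mass $\theta$. The finite part is annihilated by the adjoint generator of the chain with the hot bath alone, and so is invariant for that non-explosive diffusion. The diffusion is hypoelliptic and preserves the Gibbs measure, which has full support. Its invariant probability is therefore unique [10], and the finite part is $1-\theta$ times the Gibbs measure at $T$.

On the part $a_2=\infty$, the lower-bound argument just given applies to site 1, and yields a time average of $p_1^2$ of at least $T+c_*$. Fatou's lemma gives $T\ge(1-\theta)T+\theta(T+c_*)$, so $\theta=0$. A second use of Fatou's lemma gives $\liminf\langle p_3^2\rangle\ge T$. ∎

We have derived from the microscopic equations the saturation that the flux formula of [2] suggests, for every length $L\ge3$. The limiting jump at the cold contact is at most $c_*$, independently of the couplings and of the cold temperature. Three sites attain this value, and at weak cold coupling their flux is not monotone in the bias. With two sites there is no room for a breather, and the flux diverges with exponent $1/20$.

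These results concern Langevin baths and the temperature of the contact site, rather than the extrapolated temperatures of [2]. They do not establish the $1/L$ dependence of the flux or the exponent $1.35$. For $L\ge4$ we expect the breather to stay away from the cold contact, so that the flux tends to zero as $T_h^0\to\infty$, but we have not proved this.
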